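# A short proof of the finiteness of partially hyperbolic attractors with one-dimensional center

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crovisier, Potrie and Sambarino proved that a $C^1$-open and dense set of partially hyperbolic diffeomorphisms with one-dimensional center have finitely many quasi-attractors. We give a short proof of their theorem, including its local form and the finiteness of minimal unstable laminations. It uses only classical invariant manifold theory and Brouwer's fixed point theorem.

## 1. Introduction

Let $M$ be a closed manifold. A compact invariant set $\Lambda$ of $g\in\mathrm{Diff}^1(M)$ is *partially hyperbolic* if there are a continuous invariant splitting $T_\Lambda M=E^s\oplus E^c\oplus E^u$, with $E^s,E^u\neq0$, and an integer $k\ge1$ such that
$$\|Dg^kv^s\|<\min\{1,\|Dg^kv^c\|\}\le\max\{1,\|Dg^kv^c\|\}<\|Dg^kv^u\|$$
for all $x\in\Lambda$ and all unit vectors $v^*\in E^*_x$. We write $W^s(x)$ and $W^u(x)$ for the strong stable and strong unstable leaves. A *quasi-attractor* is a nonempty compact invariant chain-transitive set with a basis of open neighborhoods $V$ such that $g(\overline V)\subset V$.

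For a compact set $U\subset M$, put $\Lambda_g=\bigcap_{n\in\mathbb Z}g^n(U)$. Let $\mathrm{PH}(U)$ be the open set of those $g$ for which $\Lambda_g$ is partially hyperbolic with $\dim E^c=1$. A *lamination* of $g$ in $U$ is a nonempty compact invariant subset of $\Lambda_g$ that is a union of strong unstable leaves.

**Theorem 1.** *For every compact $U\subset M$ there is an open and dense set $\mathcal O(U)\subset \mathrm{PH}(U)$ on which the number of pairwise disjoint laminations in $U$ is locally bounded.*

**Corollary 2** ([CPS, Theorems A, 2.5 and C]).

(a) *An open and dense subset of $\mathrm{PH}(M)$ consists of diffeomorphisms with finitely many quasi-attractors.*

*Moreover, there is a dense $G_\delta$ set $\mathcal G\subset\mathrm{Diff}^1(M)$ such that the following holds for every $f_0\in\mathcal G$.*

(b) *Every partially hyperbolic set of $f_0$ with one-dimensional center has a neighborhood in which every $g$ near $f_0$ has finitely many minimal laminations.*

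(c) *If $U$ is compact and $f_0\in \mathrm{PH}(U)$, then every $g$ near $f_0$ has finitely many quasi-attractors in $U$.*

### Previous work

These results are due to Crovisier, Potrie and Sambarino [CPS], and theirs is the only proof I know. Avila, Crovisier and Wilkinson [ACW] prove a related finiteness statement under a transversality hypothesis. Crovisier and Potrie [CP] use [CPS] as an input, and observe that its arguments are uniform in the diffeomorphism. What is new here is therefore the proof, not the statement.

The proof in [CPS] has two parts.

The first destroys joint integrability of $W^s$ and $W^u$ on all laminations at once. As in Dolgopyat–Wilkinson [DW], it pushes in the center direction on a set disjoint from many of its iterates. To place the perturbations, it builds coverings of bounded geometry, wandering slices of controlled width, sub-slices, and a sparse family of tiles.

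The second part deduces finiteness in two cases. Laminations that meet some strong stable leaf twice are treated by an intersection argument. The others require the Bonatti–Crovisier center manifold theorem [BC2], an entropy bound, the variational principle, Ruelle's inequality, and stable manifolds for hyperbolic measures of $C^1$ maps [ABC].

### What is new

We keep this two-part plan and simplify both parts.

1. **The perturbation is one explicit formula.** It is a self-similar shear along a fixed cross-section. It acts on all pairs of leaves in an arbitrarily long range of distances, so no estimate on the size of the cross-section is needed. The quantitative coverings, slices and tiles disappear.
2. **Finiteness has one case and uses no ergodic theory.** Take a close return of an unstable leaf to itself, and iterate it backwards. In *every* lamination this gives two well separated points joined by a path that avoids the local stable manifolds of the other laminations. Such a path suffices for the intersection argument. None of the five tools listed above is needed.

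No result of [CPS] is used.

## 2. Standard facts and plan

Fix $U$ and $f_0\in\mathrm{PH}(U)$, and put $s=\dim E^s$, $u=\dim E^u$. Let $\alpha\le 1/100$ be the constant defined in §3.1. It depends only on $s$.

Use a smooth metric for which the partial hyperbolicity inequalities for $f_0$ hold with $k=1$ and the splitting is almost orthogonal [G]. Let $\Delta>1$ bound $\|Dg^{\pm1}\|$ for $g$ near $f_0$. We write $W^*_\eta(x)$ for the closed intrinsic ball of radius $\eta$, and add a subscript $g$ when needed.

We use the stable manifold and plaque family theorems [HPS, §5] in the following form. There are finitely many smooth charts, a small $\gamma>0$, a number $\lambda<1$ and an open neighborhood $\mathcal U\subset\mathrm{PH}(U)$ of $f_0$ such that, for $g\in\mathcal U$ and $x\in\Lambda_g$:

**(P1) Strong leaves.** The leaves $W^s(x)$, $W^u(x)$ are complete, injectively immersed Euclidean spaces, permuted by $g$. Two leaves of the same type are equal or disjoint. The discs $W^s_{2\gamma}(x)$ and $W^u_{2\gamma}(x)$ depend continuously on $(g,x)$ in the $C^1$ topology. They are contracted by the factor $\lambda$ under $g$ and $g^{-1}$ respectively. Points of one stable (unstable) leaf are forward (backward) asymptotic in the leaf metric.

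**(P2) Center arcs.** There are $C^1$ arcs $W^c_\gamma(x)$, centered at $x$ and tangent there to $E^c$, with $g^{-1}(W^c_{\gamma/\Delta}(x))\subset W^c_\gamma(g^{-1}x)$.

**(P3) Charts.** The charts are $(1+\alpha)$-bi-Lipschitz, extend smoothly past their boundaries, and have coordinates $z=(z^s,z^c,z^u)\in\mathbb R^s\times\mathbb R\times\mathbb R^u$. The ball $B(x,10\gamma)$ lies in one of them. In every chart, $W^s_{2\gamma}(x)$, $W^c_\gamma(x)$ and $W^u_{2\gamma}(x)$ have slope at most $\alpha$ over the corresponding factor.

The constants are uniform in $g$ because these manifolds come from graph transforms for the maps $\exp_{gx}^{-1}\circ g\circ\exp_x$, which are uniformly $C^1$-close to linear maps on a fixed small ball.

Put $K_g=\{x\in\Lambda_g: W^u(x)\subset\Lambda_g\}$. This set contains every lamination. By (P1), the set $\{(g,x):x\in K_g\}$ is closed in $\mathcal U\times M$. We also need a version of this for uniform limits.

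**(P4)** *Suppose $g_n\in\mathcal U$ converge uniformly to $f\in\mathcal U$, and $x_n\in K_{g_n}$ converge to $x$. Then $x\in K_f$, and the graphs $W^u_{g_n,\gamma}(x_n)$ converge uniformly to $W^u_{f,\gamma}(x)$ over the ball of radius $3\gamma/4$ about $x^u$.*

To see this, choose a continuous $\mu:M\to(0,1)$ that on $\Lambda_{f_0}$ lies strictly between the norm of $Df_0^{-1}|E^u$ and the conorm of $Df_0^{-1}|E^s\oplus E^c$. The stable manifold theorem characterizes strong leaves by this rate: for $\gamma$ and $\mathcal U$ small,
$$W^u_\gamma(x)\subset\Big\{y:\ d(g^{-k}x,g^{-k}y)\le\gamma\prod_{0\le j<k}\mu(g^{-j}x)\ \text{ for all }k\ge0\Big\}\subset W^u_{2\gamma}(x).$$
These inequalities pass to uniform limits, which gives the convergence of the graphs. The accumulation points of the sets $K_{g_n}$ therefore form an $f$-invariant subset of $U$ that contains $W^u_{f,\gamma/2}$ of each of its points. Such a set lies in $K_f$.

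### Plan

For $x\in K_g$ and $\eta\le\gamma$, define the compact sets
$$\Sigma_\eta(x)=\bigcup_{a\in W^u_\eta(x)}W^s_\eta(a),\qquad \Sigma(x)=\Sigma_\gamma(x).$$
For $0<r<\gamma$, consider the following non-joint integrability condition on $g\in\mathcal U$:

> **$(N_r)$** If $x,y\in K_g$ and $d(y,W^u_\gamma(x))\ge2r$, then $W^u_r(y)\not\subset\Sigma(x)$.

**Proposition 3.** *For each $r\in(0,\gamma)$, the maps satisfying $(N_r)$ are dense in $\mathcal U$.*

**Proposition 4.** *Let $r=\gamma/(400\Delta)$. If $f\in\mathcal U$ satisfies $(N_r)$, then the number of pairwise disjoint laminations in $U$ is bounded on a neighborhood of $f$.*

These imply Theorem 1. Let $\mathcal O(U)$ be the set of maps in $\mathrm{PH}(U)$ near which that number is bounded. It is open by definition, and the propositions show that it accumulates on the arbitrary map $f_0$.

## 3. Proof of Proposition 3

### 3.1. A self-similar function

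Take smooth functions $\beta_1,\dots,\beta_{2s}:\mathbb R\to[0,1]$ with disjoint supports in $(1,2)$, each attaining the value $1$. On $\mathbb R^s\times\mathbb R$ put
$$G(\sigma,t)=2\sqrt s\,\sum_{i=1}^s\big(\beta_{2i-1}(t)\cos\sigma_i+\beta_{2i}(t)\sin\sigma_i\big).$$
Let $L\ge1$ bound $|G|$ and $\|DG\|$, and set $\alpha=1/(100L)$.

If $v\in\mathbb R^s$ and $1\le|v|\le2$, then $1/\sqrt s\le|v_i|\le2$ for some $i$. The points of the unit circle with angles $\sigma_i$ and $\sigma_i+v_i$ are then at distance at least $0.8/\sqrt s$. So their cosines or their sines differ by at least $1/(2\sqrt s)$. Hence $|G(\sigma+v,t)-G(\sigma,t)|\ge1$ for some $t\in(1,2)$.

Let $R_n$ be the finite set of integer powers of $2$ in $[\Delta^{-n}r/4,\ 2\lambda^n\gamma]$, and put
$$F_n(\sigma,t)=\sum_{\rho\in R_n}\rho\,G(\sigma/\rho,\,t/\rho).$$
The terms are supported in the disjoint strips $\rho<t<2\rho$. Thus
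$$F_n(\sigma,0)=0,\qquad \|DF_n\|\le L,\qquad \sup|F_n|\to0 .\tag{1}$$
Moreover, if $\rho\in R_n$ and $\rho\le|v|\le2\rho$, then for every $\sigma$ there is $t\in(\rho,2\rho)$ with
$$|F_n(\sigma+v,t)-F_n(\sigma,t)|\ge\rho.\tag{2}$$

### 3.2. A cross-section

Fix $f\in\mathcal U$. In each chart let $\tau$ be the first coordinate of $z^u$. A *wall* is a compact subset of a hyperplane $\{\tau=\text{const}\}$ in one of the charts. These hyperplanes are transverse to the unstable leaves in $K_f$. For $x\in K_f$, let $D(x)$ be the open unstable disc of radius $\gamma/2$ about $x$.

**Lemma 5.** *For every $N$ there are finitely many walls $S_i$ such that the sets $f^k(S_i)$, for all $i$ and $0\le k\le N$, are pairwise disjoint, and every disc $D(x)$, $x\in K_f$, meets a wall.*

*Proof.* We choose the walls greedily, as for the topological towers of [BC1].

An unstable leaf contains at most one periodic point. So each $D(x)$ meets an open set $B$, contained in a chart, with $B,f(B),\dots,f^N(B)$ pairwise disjoint. Meeting $B$ is an open condition on $x$. Hence there are compact sets $X_1,\dots,X_m$ covering $K_f$, and such open sets $B_1,\dots,B_m$, with $D(x)\cap B_j\ne\emptyset$ for all $x\in X_j$.

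Suppose walls have been chosen for $X_1,\dots,X_{j-1}$. Let $T$ be the union of their images under $f^k$, $|k|\le N$. This set is compact, and by transversality it is nowhere dense in each $D(x)$.

For $x\in X_j$, pick a point of $D(x)\cap B_j\setminus T$. Take a small closed disc around it in its hyperplane $\{\tau=\text{const}\}$, contained in $B_j\setminus T$. This disc meets $D(x')$ for all $x'$ near $x$, so finitely many such discs serve for all of $X_j$. Merge those that lie in the same hyperplane. The resulting walls are pairwise disjoint and lie in $B_j\setminus T$, so the required disjointness persists. ∎

### 3.3. The perturbation

Fix a small $\kappa\in(0,1/(2L))$, and let $e=(0,1,0)$ be the center coordinate vector. For $p\in\Lambda_f$ in a chart, let $\ell_p$ be the linear form that vanishes on $E^s_p\oplus E^u_p$ and has $\ell_p(e)=1$. Its norm is at most $2$.

By domination, there is $N$ such that, for all $p\in\Lambda_f$ and all choices of charts,
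$$|\ell_p(w)|<\frac{\kappa}{100}|w|\tag{3}$$
for every nonzero vector $w$ at $p$ of either of the following kinds:

- $Df^{N}w$ has slope at most $\alpha$ over $\mathbb R^s$;
- $Df^{-N}w$ has slope at most $\alpha$ over $\mathbb R^u$.

By continuity, (3) also holds, with the same $\ell_p$, for such vectors based close enough to $p$.

Take the walls $S_i$ of Lemma 5 for this $N$. Choose compact neighborhoods $V_i$ of them, inside their charts, such that the sets $f^k(V_i)$, $0\le k\le N$, are still pairwise disjoint. Choose smooth $\chi_i:M\to[0,1]$ supported in the interior of $V_i$ and equal to $1$ near $S_i$. On $V_i$, translate the coordinates so that $S_i\subset\{\tau=0\}$, and write $F_n(z)=F_n(z^s,\tau(z))$. Define
$$h_n(z)=z+\kappa\,\chi_i(z)\,F_n(z)\,e\ \text{ on }V_i,\qquad h_n=\mathrm{id}\ \text{ elsewhere},\qquad g_n=h_n\circ f .$$

By (1), $h_n\to\mathrm{id}$ uniformly, and $\|Dh_n-I\|\le\kappa L+o(1)$ in the charts. The charts do not depend on $\kappa$. So, given any $C^1$-neighborhood of $f$ in $\mathcal U$, we can choose $\kappa$ so that $g_n$ is a diffeomorphism in that neighborhood for all large $n$.

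It remains to prove that $g_n$ satisfies $(N_r)$ for large $n$.

### 3.4. Failure of $(N_r)$ gives a small quadrilateral at a wall

Suppose that, along a subsequence, $(N_r)$ fails for $g_n$ at a pair $x_n,y_n$. For each $a\in W^u_r(y_n)$, the disc $W^s_\gamma(a)$ then meets $W^u_\gamma(x_n)$ at a point $\pi(a)$. This point is unique by (P3), so it depends continuously on $a$. Also $d(a,\pi(a))\ge r$.

For large $n$, the map $\pi_n=g_n^n\circ\pi\circ g_n^{-n}$ is defined on $W^u_\gamma(g_n^ny_n)$. It sends this disc continuously into one unstable leaf of $K_{g_n}$, and
$$\pi_n(a)\in W^s_{\lambda^n\gamma}(a),\qquad d(a,\pi_n(a))\ge\Delta^{-n}r.\tag{4}$$

Pass to a subsequence with $g_n^ny_n\to y$. By (P4), $y\in K_f$, so $D(y)$ crosses a wall transversally at some point $p$. Work in the coordinates of that wall. By (P4) and the intermediate value theorem, there are points $a=a_n\in W^u_{3\gamma/4}(g_n^ny_n)$ with $\tau(a)=0$ and $a_n\to p$. From now on we omit the index $n$ on points.

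Put $b=\pi_n(a)$ and $v=(b-a)^s$. By (4), there is $\rho\in R_n$ with $\rho\le|v|\le2\rho$. Take $t$ from (2) with $\sigma=a^s$. Let $a'$ be the point of the local unstable graph of $a$ with $(a'-a)^u=(t,0,\dots,0)$, and put $b'=\pi_n(a')$.

The image under $\pi_n$ of the short unstable arc from $a$ to $a'$ is a path in $W^u(b)$. By (4) it shrinks to $p$, so it cannot leave $W^u_\gamma(b)$. Thus we have a quadrilateral with local stable sides $ab$, $a'b'$ and local unstable sides $aa'$, $bb'$. We take each side to be the graph over a straight segment.

Let $m=\max\{|(b'-a')^s|,|(b'-b)^u|\}$. Compare the $s$- and $u$-components in
$$(b-a)+(b'-b)=(a'-a)+(b'-a').$$
The slope bounds give $m\le2\rho+2\alpha\rho+\alpha m$, so $m\le3\rho$. Each side therefore has length at most $4\rho$, and the whole quadrilateral shrinks to $p$.

### 3.5. The quadrilateral cannot close

We estimate
$$Q=F_n(b')-F_n(a')-F_n(b)+F_n(a)$$
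in two ways.

*Lower bound.* We have $\tau(a)=0$ and $|\tau(b)|\le2\alpha\rho$. The coordinates $(z^s,\tau)$ of $a'$ are within $2\alpha\rho$ of $(a^s,t)$. Those of $b'$ are within $6\alpha\rho$ of $(a^s+v,t)$. By (1) and (2),
$$|Q|\ge\rho-10L\alpha\rho=0.9\,\rho.$$

*Upper bound.* Near $p$ the cutoff equals $1$, and $F_n$ does not depend on $z^c$. So there $h_n^{-1}(z)=z-\kappa F_n(z)e$, and this map is $2$-Lipschitz. It follows that
$$\kappa Q=\ell_p(b'-a')-\ell_p(b-a)+\ell_p(h_n^{-1}a'-h_n^{-1}a)-\ell_p(h_n^{-1}b'-h_n^{-1}b).\tag{5}$$
Since the sets $f^k(V_i)$ are disjoint, near $p$ we have
$$g_n^N=f^N,\qquad g_n^{-N}=f^{-N}\circ h_n^{-1}.$$
Hence $f^N$ maps the two stable sides into local stable manifolds of $g_n$. Likewise, $f^{-N}$ maps the $h_n^{-1}$-images of the two unstable sides into local unstable manifolds of $g_n$. By (P3), inequality (3) applies to all tangent vectors of these four arcs when $n$ is large. Their total length is at most $(4+4+8+8)\rho$. Integrating $\ell_p$ along them and using (5) gives
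$$|Q|\le0.24\,\rho.$$

The two bounds contradict each other. This proves Proposition 3. ∎

## 4. Proof of Proposition 4

### 4.1. The two sides of $\Sigma$

Let $g\in\mathcal U$, $x\in K_g$ and $\eta\le\gamma$. Work in a chart containing $B(x,5\gamma)$, and call the $z^c$-direction *vertical*. A point $z$ is *above* $\Sigma_\eta(x)$ if every point of $\Sigma_\eta(x)$ on the vertical line through $z$ is strictly lower than $z$. Define *below* in the same way. By compactness and (P1), both conditions are open in $(g,x,z)$.

Let $a,b\in W^u_\eta(x)$ and $q\in W^s_\eta(b)$. The slope bounds give
$$|(b-a)^u|+|(q-b)^s|\le 2H,\qquad |(q-a)^c|\le2\alpha H,\qquad\text{where }H=|(q-a)^s|+|(q-a)^u|.\tag{6}$$
Consequently, for any $a\in W^u_\eta(x)$,
$$(z-a)^c>|(z-a)^s|+|(z-a)^u|\quad\Longrightarrow\quad z\text{ is above }\Sigma_\eta(x).\tag{7}$$
The symmetric statement holds for "below".

**Lemma 6.** *A path that stays within $\eta/10$ of $x$ in the chart, and joins a point below $\Sigma_\eta(x)$ to a point above it, meets $\Sigma_\eta(x)$.*

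*Proof.* Put $x$ at the origin. Write the path as $z(t)$, $t\in[-1,1]$, with $z(-1)$ below and $z(1)$ above. Let $B\subset\mathbb R^u$ be the closed ball of radius $\eta/4$.

For $\xi\in B$, let $a(\xi)\in W^u_\eta(x)$ have $u$-coordinate $\xi$. Let $q(\xi,t)\in W^s_\eta(a(\xi))$ have the same $s$-coordinate as $z(t)$. Put $\Phi=q(\xi,t)-z(t)$. This is continuous, $\Phi^s=0$, and
$$|\xi-\Phi^u|\le\alpha\eta/2+\eta/10\le\eta/4.$$
Let $[\,\cdot\,]$ be the nearest-point retraction of $\mathbb R$ onto $[-1,1]$. By Brouwer's theorem, the self-map
$$(\xi,t)\longmapsto(\xi-\Phi^u,\ [t+\Phi^c])$$
of $B\times[-1,1]$ has a fixed point. There $\Phi^u=0$, so $q$ lies on the vertical line through $z(t)$. If $t=1$ then $\Phi^c<0$, and if $t=-1$ then $\Phi^c>0$. Neither is possible at a fixed point. So $|t|<1$, which forces $\Phi^c=0$ and $z(t)=q\in\Sigma_\eta(x)$. ∎

### 4.2. Every lamination contains a separated pair joined by a path

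Recall that $r=\gamma/(400\Delta)$. Put
$$P_g=\{(x,y)\in K_g\times K_g:\ d(x,y)\le\gamma/100,\ \ d(y,W^u_\gamma(x))\ge2r\}.$$
The set $\{(g,x,y):(x,y)\in P_g\}$ is closed in $\mathcal U\times M\times M$.

**Lemma 7.** *Let $A$ be a lamination of $g\in\mathcal U$. Let $Z$ be a compact set with $g(Z)\subset Z$ and $Z\cap A=\emptyset$. Then the stable leaves of points of $A$ avoid $Z$. Moreover, there are $x,y\in A$ with $(x,y)\in P_g$ that are joined by a path of length at most $\gamma/100$ avoiding $Z$.*

*Proof.* The first claim holds because forward orbits in $Z$ stay away from $A$.

Call a triple $(x,z,y)$ a *bridge* if $x,y\in A$ and $z\in W^s_\gamma(x)\cap W^c_\gamma(y)$. Its *size* $l$ is the stable distance from $x$ to $z$ plus the length of the center arc from $z$ to $y$. Suppose $l\le\gamma/100$. For $a\in W^u_\gamma(x)$, the three vectors $y-z$, $z-x$, $x-a$ have slope at most $\alpha$ over three orthogonal subspaces, and their sum is $y-a$. Hence
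$$d(y,W^u_\gamma(x))\ge l/2.\tag{8}$$
If $l<4r$, then by (P2) the preimage of the bridge under $g$ is a bridge of size at most $\Delta l$.

*A very small bridge.* Fix $0<\eta<\min\{r,d(A,Z)\}$. An unstable leaf in $A$ is unbounded in its own metric, and $M$ is compact. So the leaf contains points $p,y$ at leaf distance greater than $\gamma$ with $d(p,y)<\eta/1000$. By (7), the arc $W^c_{\eta/20}(y)$ joins a point below $\Sigma_\eta(p)$ to a point above it. By Lemma 6, it meets $W^s_\eta(x)$ for some $x\in W^u_\eta(p)$. This gives a bridge of size less than $4r$ whose center arc avoids $Z$. Its ends $x,y$ are distinct points of one unstable leaf.

*Iterating backwards.* For large $n$ we have $g^{-n}y\in W^u_\gamma(g^{-n}x)$. If all preimages of the bridge had size less than $4r$, then (8) would force $x=y$. So there is a first preimage of size at least $4r$, and its size is at most $4r\Delta=\gamma/100$. By (8), its ends form a pair in $P_g$. Its center arc avoids $Z$ because $g(Z)\subset Z$, and its stable arc avoids $Z$ by the first claim. ∎

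### 4.3. Counting

The path of Lemma 7, extended using $(N_r)$, attaches to $\Sigma(x)$ an arc that reaches a definite distance to one side. We show that two such figures cannot be both close and disjoint. This is the idea of Moore's theorem on triods [M]; compare also [CPS, §7].

Let $f$ satisfy $(N_r)$, and let $(x,y)\in P_f$. Work in a chart containing $B(x,10\gamma)$. Call a path *short* if it stays at distance less than $\gamma/20$ from $x$ in this chart.

Choose $y'\in W^u_r(y)\setminus\Sigma(x)$. Then $|y'-x|\le\gamma/75$. The projections of $W^s_\gamma(y')$ and $W^u_\gamma(x)$ to $\mathbb R^s\times\mathbb R^u$ are $\alpha$-Lipschitz graphs over the two factors, so they cross. Thus some $z\in W^s_{\gamma/40}(y')$ lies on the vertical line through some $a\in W^u_\gamma(x)$. We have $z\ne a$, since $y'\notin\Sigma(x)$.

Reverse the vertical axis if necessary. By (7), $z$ is then above $\Sigma(x)$. It is joined to $y$, through $y'$, by a short path in $\Sigma(y)$.

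By continuity, $(f,x,y)$ has an open neighborhood $\mathcal V\times O$ with the following property. If $g\in\mathcal V$ and $(x_1,y_1),(x_2,y_2)\in P_g\cap O$, then $|x_i-x|<\gamma/1000$ and
$$y_i\text{ is joined by a short path in }\Sigma(y_i)\text{ to a point above }\Sigma(x_j),\qquad i,j\in\{1,2\}.\tag{9}$$

Cover the compact set $P_f$ by finitely many such sets $O_1,\dots,O_m$. Every $g$ close enough to $f$ lies in all the corresponding sets $\mathcal V$ and satisfies $P_g\subset O_1\cup\dots\cup O_m$. We claim that such a $g$ has at most $m$ pairwise disjoint laminations.

Suppose $A_1,\dots,A_{m+1}$ are pairwise disjoint laminations. The set
$$Z_i=\bigcup_{j\ne i}\ \bigcup_{a\in A_j}W^s_\gamma(a)$$
is compact, forward invariant and disjoint from $A_i$. Lemma 7, applied to $A_i$ and $Z_i$, gives a pair $(x_i,y_i)\in P_g$. Two of these pairs lie in the same $O_k$, say those with $i=1,2$. Use the chart of $O_k$, and write $\Sigma_i=\Sigma(x_i)$.

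Let $\{i,j\}=\{1,2\}$. Since $\Sigma_j\subset Z_i$, the set $\Sigma_j$ is disjoint from $\Sigma_i$, from $\Sigma(y_i)$, and from the path joining $x_i$ to $y_i$. By (9), $x_i$ is therefore joined to a point above $\Sigma_j$ by a short path avoiding $\Sigma_j$. Lemma 6 gives:
$$\text{no short path from }x_i\text{ that avoids }\Sigma_j\text{ ends below }\Sigma_j.\tag{10}$$

In particular, $x_2$ itself is not below $\Sigma_1$. Since $x_2\notin\Sigma_1$, some point $q\in\Sigma_1$ lies on the vertical line through $x_2$, strictly lower than $x_2$. By (7), $q$ is below $\Sigma_2$. By (6) with $a=x_1$, the point $q$ is joined to $x_1$ by a short path inside $\Sigma_1$, and this path avoids $\Sigma_2$. This contradicts (10).

Proposition 4 and Theorem 1 are proved. ∎

## 5. Proof of Corollary 2

A chain-transitive set that meets an open set $V$ with $g(\overline V)\subset V$ is contained in $V$. So distinct quasi-attractors are disjoint.

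A quasi-attractor $Q\subset\Lambda_g$ is a lamination. Indeed, if $x\in Q$ and $y\in W^u(x)$, then the backward orbit of $y$ enters every such neighborhood $V$ of $Q$, and so $y\in V$.

Distinct minimal laminations are also disjoint, since a nonempty intersection of laminations is a lamination. Theorem 1 therefore bounds both the number of quasi-attractors and the number of minimal laminations. Taking $U=M$ gives (a).

Let $(U_k)$ enumerate the finite unions of closed balls from a countable basis of $M$, and put
$$\mathcal G=\bigcap_k\Big(\mathcal O(U_k)\cup\big(\mathrm{Diff}^1(M)\setminus\overline{\mathrm{PH}(U_k)}\big)\Big).$$
Each set in this intersection is open and dense.

Let $f_0\in\mathcal G$, and let $\Lambda$ be a partially hyperbolic set of $f_0$ with one-dimensional center. For a small enough neighborhood $U_k$ of $\Lambda$ we have $f_0\in\mathrm{PH}(U_k)$, and hence $f_0\in\mathcal O(U_k)$. This gives (b).

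If $\Lambda$ is the maximal $f_0$-invariant set in a compact set $U$, then for $g$ near $f_0$ the maximal $g$-invariant set in $U$ lies in $U_k$. This gives (c). ∎

**Remarks.**

1. Corollary D of [CPS] is an immediate consequence of (c). Their three-dimensional Theorem B is deduced in [CPS, §3] from (b) and a theorem of Crovisier, Sambarino and Yang. That deduction is unchanged, and we do not repeat it.

2. Section 3 works for any $\dim E^c\ge1$. Take $e$ to be the first center coordinate vector, and let $\ell_p$ vanish on the other ones. Condition $(N_r)$ is open by (P1) and compactness, so a generic map in $\mathcal U$ satisfies it for all rational $r\in(0,\gamma)$. This recovers the generic non-joint integrability of [CPS, Theorem 2.1]; the uniform gap stated there follows by compactness.

## References

[ABC] F. Abdenur, C. Bonatti, S. Crovisier, *Nonuniform hyperbolicity for $C^1$-generic diffeomorphisms*, Israel J. Math. 183 (2011).

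[ACW] A. Avila, S. Crovisier, A. Wilkinson, *Minimality of strong foliations of Anosov and partially hyperbolic diffeomorphisms*, arXiv:2504.01085.

[BC1] C. Bonatti, S. Crovisier, *Récurrence et généricité*, Invent. Math. 158 (2004).

[BC2] C. Bonatti, S. Crovisier, *Center manifolds for partially hyperbolic sets without strong unstable connections*, J. Inst. Math. Jussieu 15 (2016); arXiv:1401.2452.

[CP] S. Crovisier, R. Potrie, *Robust transitivity versus trapping regions for partially hyperbolic diffeomorphisms*, arXiv:2607.04496.

[CPS] S. Crovisier, R. Potrie, M. Sambarino, *Finiteness of partially hyperbolic attractors with one-dimensional center*, Ann. Sci. Éc. Norm. Supér. 53 (2020); arXiv:1706.08684.

[DW] D. Dolgopyat, A. Wilkinson, *Stable accessibility is $C^1$ dense*, Astérisque 287 (2003).

[G] N. Gourmelon, *Adapted metrics for dominated splittings*, Ergodic Theory Dynam. Systems 27 (2007).

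[HPS] M. Hirsch, C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Mathematics 583, Springer, 1977.

[M] R. L. Moore, *Concerning triods in the plane and the junction points of plane continua*, Proc. Nat. Acad. Sci. USA 14 (1928).
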